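\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumitem,hyperref}
\setlist[enumerate,1]{label=(\roman*),font=\upshape,leftmargin=4em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\res}{res}
\newcommand{\an}{\mathrm{an}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\der}{\partial}
\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\Ld}{\cL^{\der}}
\newcommand{\LO}{\cL^{\cO}}
\newcommand{\LdO}{\cL^{\cO,\der}}
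\newcommand{\Td}{T^{\der}}
\newcommand{\TO}{T^{\cO}}
\newcommand{\Tm}{T_{\mathrm{mon}}}
\newcommand{\Ts}{T^{*}_{\mathrm{mon}}}
\renewcommand{\preceq}{\preccurlyeq}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{A short proof of the model completion theorem for monotone
$T$-convex $T$-differential fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaplan and Pynn-Coates proved that, for a power bounded o-minimal theory $T$,
the theory of monotone $T$-convex $T$-differential fields has a complete and
distal model completion. We give a short proof of this theorem, including their
axiomatization. It rests on one observation: on a product of valuation balls all
of whose points are independent, a definable function has constant leading term,
and is therefore almost affine by the mean value theorem. Their Ax--Kochen/Ershov
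theorem and the uniqueness of spherical completions follow from the same lemmas.
\end{abstract}
\maketitle

%---------------------------------------------------------------------%
\section{Introduction}
%---------------------------------------------------------------------%
Let $T_{\an}$ be the theory of the real field with restricted analytic functions.
Take a model $\kk$ of $T_{\an}$ with a derivation that obeys the chain rule for
these functions, a divisible ordered abelian group $\Gamma$, and an additive map
$c\colon\Gamma\to\kk$. Taylor expansion makes the Hahn field
$\kk(\!(t^\Gamma)\!)$ a model of $T_{\an}$, and the derivation
\[
\der\sum_\gamma f_\gamma t^\gamma\ =\ \sum_\gamma\big(\der f_\gamma+c(\gamma)f_\gamma\big)t^\gamma
\]
again obeys the chain rule \cite[Propositions~2.13 and~3.14]{Ka21}. The resulting
structure is denoted by $\kk(\!(t^\Gamma)\!)_{\an,c}$. Its derivation never lowers
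the valuation of a series.

More generally, let $T$ be a complete, model complete, power bounded o-minimal
theory extending the theory of real closed ordered fields. A \textbf{monotone
$T$-convex $T$-differential field}, or \textbf{monotone field} for short, is a
model $K$ of $T$ with a $T$-convex valuation ring $\cO$, possibly all of $K$, and
a $T$-derivation $\der$ such that $\der a\in a\cO$ for all $a\in K$. Let $\Tm$ be
the theory of monotone fields. Let $\Ts$ say in addition that the valuation is
nontrivial, that every value is attained by a constant, that the derivation of the
residue field is generic, and that $K$ is $\Td$-henselian. These terms are recalled
below. Our purpose is to give a simpler proof of the main theorem of Kaplan and
Pynn-Coates \cite[Theorem~7.3 and Corollary~7.5]{KP}:

\begin{theorem*}
The theory $\Ts$ is the model completion of $\Tm$. It is complete and distal, and
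has NIP. It eliminates quantifiers whenever $T$ does so and is universally
axiomatized.
\end{theorem*}

The prototype is Scanlon's theorem on monotone valued differential
fields~\cite{Sc00}, whose Ax--Kochen/Ershov form was extended by
Hakobyan~\cite{Ha18}. The proof in~\cite{KP}, the only one we know of, goes through
a three-sorted Ax--Kochen/Ershov theorem. That theorem depends on lifts of the
differential residue field and on the uniqueness of spherical completions. These
depend in turn on Kaplan's theory of vanishing functions and immediate
extensions~\cite{Ka22}, and on the Jacobian property in several variables, due to
Garc\'ia Ram\'irez~\cite{Ga20}.

We use none of these results. Call a product of balls \emph{free} over $K$ if all
its points are independent over $K$. Moving one coordinate at a time shows that a
$K$-definable function has constant leading term on such a box, and so do its
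partial derivatives. In a monotone field, elements that are close have equally
close derivatives, so a ball around $a$ determines a box around
$(a,a',\dots,a^{(n)})$ for each $n$. The first of these boxes that is not free
meets the graph of a definable function. This gives a differential equation, and
the mean value theorem shows that $\Td$-henselianity applies to it. This one
argument extends embeddings across both residue field extensions and immediate
extensions. The same boxes yield the monotone extensions needed to build models.

Apart from standard o-minimality and valuation theory, the model completion is
obtained from the basic theory of $T$-convex valuation rings, including the
description of their simple extensions (Facts~\ref{fact:DL} and~\ref{fact:simple}),
and from two facts on $T$-derivations (Facts~\ref{fact:extend}
and~\ref{fact:generic}). None of these facts involves a valuation and a derivation
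together, and all of them also underlie~\cite{KP}.

Several ideas are borrowed. The definition of $\Td$-henselianity is
from~\cite{KP}, where it is modeled on work of Rideau-Kikuchi~\cite{Ri17}, and the
division of the embedding argument into three cases is the classical one, used
in~\cite{Sc00,KP}. Looking for an equation of least order is the strategy
of~\cite{Ka22}; free boxes replace the notion of vanishing used there, and
Proposition~\ref{prop:box} replaces both \cite[Section~5]{Ka22} and the Jacobian
property. Gradient estimates of a similar kind in $T$-convex fields occur
in~\cite{HY18,Ga20}, and constancy of leading terms is used in~\cite{BH23} to build
spherical completions in the absence of a derivation. Other debts are noted where
they arise.

\subsection{Organization of the paper}
Section~\ref{sec:background} states the facts that we use, and
Section~\ref{sec:boxes} treats free boxes. We extend embeddings between
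$\Td$-henselian fields in Section~\ref{sec:hensel} and construct monotone extensions
in Section~\ref{sec:extensions}. The theorem is proved in Section~\ref{sec:mc}.
Section~\ref{sec:AKE} is not needed for it; there we recover the other two theorems
announced in the introduction of~\cite{KP}. We do not address the results
of~\cite{KP} on fields that are not monotone.

%---------------------------------------------------------------------%
\section{Background}\label{sec:background}
%---------------------------------------------------------------------%
\subsection{Notation and conventions}
Let $\cL$ be the language of $T$, let $\Lambda$ be its field of exponents, and let
$\PP$ be its prime model. We assume that $T$ has quantifier elimination and a
universal axiomatization. This can be arranged by naming all $\emptyset$-definable
functions, which changes neither the models nor the embeddings between them, since
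$T$ is model complete. The words \emph{definable}, \emph{independent}, and
\emph{basis} refer to $\cL$ and its definable closure. Definable functions are
extended by zero outside their domains. We write $K\langle X\rangle$ for the model
of $T$ generated by $X$ over $K$.

\subsection{Background on \texorpdfstring{$T$}{T}-convex valuation rings}
A \textbf{$T$-convex valuation ring} of $K\models T$ is a nonempty convex set
$\cO_K\subseteq K$ that every continuous $\emptyset$-definable function $K\to K$
maps into itself. We denote the valuation by $v$, the value group by $\Gamma_K$,
the residue field by $\kk_K$, and the residue of $a$ by $\bar a$ or $\res a$. The
group $\Gamma_K$ is an ordered $\Lambda$-vector space. The valuation of a tuple is
the least valuation of its entries. We write $a\preceq b$ for $va\geq vb$ and
$a\prec b$ for $va>vb$, and we write $a\sim b$ if $a-b\prec a$ \emph{or} $a=b=0$.
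Let $\TO$ be the theory of models of $T$ with a proper $T$-convex valuation ring,
in the language $\LO=\cL\cup\{\cO\}$.

\begin{fact}[{\cite[2.16 and 3.10--3.15]{DL95}}]\label{fact:DL}
The theory $\TO$ is complete and weakly o-minimal, and it eliminates quantifiers.
The residue field of a $T$-convex valuation ring is naturally a model of $T$, and
the residue map commutes with continuous $\emptyset$-definable functions.
\end{fact}

Fix a monster model $(\UU,\cO)$ of $\TO$; all other structures and parameter sets
are small. Each $(K,\cO_K)$, even a trivially valued one, embeds in $\UU$, and any
embedding of a substructure of it into $\UU$ extends to all of it. In this
subsection and in Section~\ref{sec:boxes}, $E$ and $K$ are substructures of $\UU$.
An extension is \textbf{immediate} if it changes neither the value group nor the
residue field.

\begin{fact}\label{fact:simple}
Let $x\in\UU\setminus E$.
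\begin{enumerate}
\item If $vx\notin\Gamma_E$, then $E\langle x\rangle$ has residue field $\kk_E$ and
value group $\Gamma_E\oplus\Lambda vx$.
\item If $x\in\cO$ and $\bar x\notin\kk_E$, then $E\langle x\rangle$ has residue
field $\kk_E\langle\bar x\rangle$ and value group $\Gamma_E$.
\item If $E\langle x\rangle$ is not immediate over $E$, then $(x-e)/d$ satisfies the
hypothesis of \textup{(i)} or of \textup{(ii)} for some $e\in E$ and
$d\in E^\times$.
\end{enumerate}
\end{fact}

Parts (i) and (ii) are the Wilkie inequality in rank one \cite[Section~5]{vdD97}.
Part (iii) combines the valuation and residue properties; see
\cite[9.2 and~10.1]{DS00} and, for power bounded $T$,
\cite[Theorems~12.10 and~13.4]{Ty03}. If $E$ is trivially valued, then (iii) is
obvious, and (i) and (ii) come from \cite[Theorem~2.12]{DL95} and~\cite{Mi96}. The
next lemma is standard; compare \cite[3.6]{DL95}.

\begin{lemma}\label{lem:cuts}
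Let $x,y\in\UU\setminus E$. There is an $\LO(E)$-isomorphism
$E\langle x\rangle\to E\langle y\rangle$ sending $x$ to $y$ in each of these cases:
\begin{enumerate}
\item $x,y>0$, and $vx,vy\notin\Gamma_E$ realize the same cut in $\Gamma_E$;
\item $x,y\in\cO$, and $\bar x,\bar y\notin\kk_E$ realize the same cut in $\kk_E$;
\item $x,y$ realize the same cut in $E$ and generate immediate extensions of $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case $x$ and $y$ realize the same cut in $E$, which gives an
$\cL(E)$-isomorphism. By Fact~\ref{fact:simple}, either both extensions have residue
field $\kk_E$ or both have value group $\Gamma_E$. In the former case each valuation
ring is the convex hull of $\cO_E$. In the latter it consists of those $h$ with
$|h|<e$ for all $e\in E$ above $\cO_E$. The isomorphism respects both descriptions.
\end{proof}

\subsection{Background on \texorpdfstring{$T$}{T}-derivations}
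A \textbf{$T$-derivation} on $K\models T$ is a map $\der\colon a\mapsto a'$ such
that $F(u)'=\nabla F(u)\cdot u'$ whenever $F$ is $\emptyset$-definable and $\cC^1$
near $u\in K^n$. The corresponding theory, in the language $\Ld=\cL\cup\{\der\}$, is
$\Td$. We put $a^\dagger=a'/a$ and $J_na=(a,a',\dots,a^{(n-1)})$, and we let
$J_\omega a=(a,a',\dots)$.

Let $K\models\Td$, let $x$ be a tuple independent over $K$, and let $f$ be
$K$-definable. Write $f=F(p,\cdot)$ with $F$ $\emptyset$-definable and $p$ an
independent tuple from $K$. Then $(p,x)$ is independent, so $x$ lies in the
$K$-definable open set $V$ of all $y$ such that $F$ is $\cC^1$ near $(p,y)$. With
the $K$-definable function $f^{[\der]}(y)=\nabla_pF(p,y)\cdot p'$, we have
\begin{equation}\label{eq:chain}
f(y)'\ =\ f^{[\der]}(y)+\nabla f(y)\cdot y'
\end{equation}
for every $y\in V$ in every $\Td$-extension of $K$; compare
\cite[Lemma~2.12]{FK21}. Thus, if $X$ is independent over $K$ and
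$X'\subseteq K\langle X\rangle$, then $K\langle X\rangle$ is closed under $\der$,
and an $\cL(K)$-embedding of it into a $\Td$-extension of $K$ commutes with $\der$
as soon as it does so on $X$.

\begin{fact}[{\cite[Lemma~2.13]{FK21}}]\label{fact:extend}
If $K\models\Td$ and $X$ is independent over $K$, then each map
$X\to K\langle X\rangle$ extends to exactly one $T$-derivation on
$K\langle X\rangle$ that agrees with $\der$ on $K$.
\end{fact}

The derivation of $K\models\Td$ is \textbf{generic} if for every nonempty open
$K$-definable $W\subseteq K^n$ and every $K$-definable $f\colon W\to K$, some
$a\in K$ satisfies $J_na\in W$ and $a^{(n)}=f(J_na)$. In that case $K$ is
\textbf{linearly surjective}: every nonzero operator $\sum_ia_i\der^i\in K[\der]$
maps $K$ onto $K$.

\begin{fact}[{\cite[Theorem~4.8]{FK21}}]\label{fact:generic}
The models of $\Td$ with generic derivation are the models of the model completion
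of $\Td$.
\end{fact}

\subsection{Background on monotone fields}
Monotone fields are structures in the language $\LdO=\LO\cup\Ld$, and their
substructures, extensions, and embeddings are taken in this language. They are
closed under substructures and unions of chains. To \emph{place} a monotone field in
$\UU$ is to embed its $\LO$-reduct there. No derivation is put on $\UU$, and fields
placed in $\UU$ keep their own derivations.

Let $K$ be a monotone field. Then $\der$ induces a $T$-derivation on $\kk_K$, as one
sees by taking residues in the chain rule. For $n\geq1$ and $a,b\in K$ we have
\begin{equation}\label{eq:jets}
v(J_na-J_nb)\ =\ v(a-b).
\end{equation}
For $A=\sum_ia_i\der^i\in K[\der]$ put $vA=\min_iva_i$, so $vA(y)\geq vA+vy$. For
$g\in K^\times$, the operator $y\mapsto A(gy)$ has valuation $vA+vg$: the Leibniz
rule gives $\geq$, and the same argument with $g^{-1}$ gives $\leq$.

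We call $K$ \textbf{spherically complete} if every nonempty chain of closed balls in
$K$ has a common point. A \textbf{nest} in $K$ is a family
$(a_\gamma)_{\gamma\in S}$ in $K$, where $\emptyset\neq S\subseteq\Gamma_K$, such
that $v(a_\delta-a_\gamma)>\gamma$ whenever $\delta>\gamma$. A \textbf{limit} of
this nest is an element $a$ of an extension with $v(a-a_\gamma)>\gamma$ for all
$\gamma\in S$. Interlacing open and closed balls shows that $K$ is spherically
complete if and only if every nest in $K$ has a limit in $K$.

%---------------------------------------------------------------------%
\section{Free boxes}\label{sec:boxes}
%---------------------------------------------------------------------%
No derivation appears in this section. The first lemma is a known form of
Fact~\ref{fact:simple} (compare \cite[Section~2]{Yi17} and
\cite[Theorem~6.3.4]{CHRK22}), and we include the deduction.

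\begin{lemma}\label{lem:onevar}
Let $x,y\in\UU$ satisfy $x-y\prec x-e$ for all $e\in E$. Then $f(x)\sim f(y)$ for
every $E$-definable $f\colon\UU\to\UU$.
\end{lemma}
\begin{proof}
The hypothesis says that $x,y\notin E$ and $x-e\sim y-e$ for all $e\in E$. So it is
symmetric, it is invariant under $z\mapsto(z-e)/d$ for $e\in E$ and $d\in E^\times$,
and it implies that $x\sim y$ and that $x,y$ realize the same cut in $E$. By
Fact~\ref{fact:simple}(iii) we may assume that we are in one of the cases of
Lemma~\ref{lem:cuts}. Let $\theta$ be the isomorphism given there. We must show that
$\theta h\sim h$ for $h\in E\langle x\rangle^\times$.

In case (i), $h\sim ex^\lambda$ for some $e\in E$ and $\lambda\in\Lambda$, so
$\theta h\sim ey^\lambda\sim h$. In case (ii), $h=eu$ with $e\in E$ and $vu=0$.
Since $\bar x=\bar y$, the map $\theta$ induces the identity on
$\kk_E\langle\bar x\rangle$, so $\theta u\sim u$. In case (iii), $h\sim e$ for some
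$e\in E$, so $\theta h\sim e$.
\end{proof}

For $x\in\UU^n$ and a small nonempty $S\subseteq\Gamma_\UU$, define the \textbf{box}
\[
B(x,S)\ =\ \{y\in\UU^n: v(y-x)>\gamma\text{ for all }\gamma\in S\},
\]
and put $B(x,\gamma)=B(x,\{\gamma\})$. A box is open and convex, it is the product
of the sets $B(x_i,S)$, and each of its points is a center for it. We call it
\textbf{free over $K$} if each of its points is independent over $K$.

\begin{proposition}\label{prop:box}
Let $B(x,S)\subseteq\UU^n$ be free over $K$, let $f\colon\UU^n\to\UU$ be
$K$-definable, and put $d=\nabla f(x)$. Then there is $\gamma\in S$ such that
\begin{enumerate}
\item $f(y)\sim f(x)$ for all $y\in B(x,\gamma)$;
\item $v\big(f(y)-f(z)-d\cdot(y-z)\big)>\min(0,vd)+v(y-z)$ for all distinct
$y,z\in B(x,\gamma)$;
\item $vd+\gamma\geq vf(x)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that $y,z\in B(x,S)$ differ only in coordinate $i$, and let
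$E=K\langle y_j:j\neq i\rangle$. Then $B(y_i,S)$ misses $E$, since otherwise we could
replace $y_i$ by an element of $E$ and obtain a dependent point of the box. Hence
$y_i-z_i\prec y_i-e$ for all $e\in E$, and Lemma~\ref{lem:onevar} gives
$f(y)\sim f(z)$. Changing one coordinate at a time, we get $f(y)\sim f(x)$ for all
$y\in B(x,S)$. The same holds for the partial derivatives $f_i$ of $f$, and $f$ is
$\cC^1$ near each point of $B(x,S)$ by independence. By saturation of $\UU$, there
is $\gamma\in S$ such that $f$ is $\cC^1$ on $B(x,\gamma)$, with $f(y)\sim f(x)$ and
$f_i(y)\sim d_i$ for all $i$ and all $y\in B(x,\gamma)$. In particular, (i) holds.

For $y,z\in B(x,\gamma)$, the o-minimal mean value theorem gives $w\in B(x,\gamma)$
with $f(y)-f(z)=\nabla f(w)\cdot(y-z)$. Since $v(\nabla f(w)-d)>\min(0,vd)$, we
get (ii).

If $f(x)=0$, then $f$ vanishes on $B(x,\gamma)$, so $d=0$ and (iii) holds. Suppose
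that $f(x)\neq0$ and $vd_i+\gamma<vf(x)$ for some $i$. Adding $f(x)/d_i$ to
coordinate $i$ of $x$ gives a point $y\in B(x,\gamma)$, and $f(y)-f(x)\sim f(x)$ by
the mean value theorem. This contradicts (i).
\end{proof}

Applying (i) to all $f$, including characteristic functions, yields the following.

\begin{corollary}\label{cor:iso}
If $B(x,S)$ is free over $K$ and contains $y$, then $f(x)\mapsto f(y)$, for
$K$-definable $f$, is an $\LO(K)$-isomorphism
$\theta\colon K\langle x\rangle\to K\langle y\rangle$ with $\theta h\sim h$ for
all $h$.
\end{corollary}

Given a sequence $(x_i)_{i<\omega}$ in $\UU$, its \textbf{order over $(K,S)$} is the
supremum $n\leq\omega$ of those $m$ for which $B\big((x_0,\dots,x_{m-1}),S\big)$ is
free over $K$. This box is then free for every finite $m\leq n$. We have $n\geq1$
exactly when $B(x_0,S)$ misses $K$. If $n$ is finite, then
$B\big((x_0,\dots,x_n),S\big)$ contains a dependent point whose first $n$
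coordinates are independent, that is, a point $(z,f(z))$ with $f$ definable
over $K$.

%---------------------------------------------------------------------%
\section{\texorpdfstring{$\Td$}{T∂}-henselianity}\label{sec:hensel}
%---------------------------------------------------------------------%
Let $K$ be a nontrivially valued monotone field. Let $\varphi\colon K\to K$ have the
form $\varphi(y)=y^{(n)}-f(J_ny)$ with $f$ definable over $K$, and let
$A\in K[\der]\setminus\{0\}$, $a\in K$, and $\gamma\in\Gamma_K$. We say that
$(\varphi,A,a,\gamma)$ is in \textbf{$\Td$-hensel configuration} if
$v\varphi(a)>vA+\gamma$ and
\begin{equation}\label{eq:approx}
v\big(\varphi(p)-\varphi(q)-A(p-q)\big)\ >\ vA+v(p-q)
\quad\text{for all distinct }p,q\in K\cap B(a,\gamma).
\end{equation}
The field $K$ is \textbf{$\Td$-henselian} if $\kk_K$ is linearly surjective and, for
each such configuration, there is $b\in K$ with $\varphi(b)=0$ and
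$vA+v(b-a)\geq v\varphi(a)$. This is expressed by a first-order axiom scheme.

For monotone fields, this is the notion of \cite[Section~3]{KP}. There $\varphi$ may
carry a nonzero scalar factor, which can be divided out of $\varphi$ and $A$, and
the axiom is first stated for $a=0$ and $\gamma=0$, to which the substitution
$y=a+gz$ with $vg=\gamma$ reduces it.

\begin{lemma}\label{lem:log}
Let $K$ be $\Td$-henselian, and let $t\in K^\times$ and $w\in\cO_K$ satisfy
$t^\dagger-w\prec1$. Then $s^\dagger=w$ for some $s\in K$ with $s\sim t$.
\end{lemma}
\begin{proof}
Use the configuration $(y\mapsto y'-wy,\ \der-w,\ t,\ vt)$.
\end{proof}

\subsection{Spherically complete implies \texorpdfstring{$\Td$}{T∂}-henselian}
The next lemma is in \cite[Section~3.3]{KP}. We prove it by the minimal ball
argument of ultrametric fixed point theory \cite{PC90,Ku11}.

\begin{lemma}\label{lem:newton}
If $K$ is spherically complete and $\kk_K$ is linearly surjective, then $K$ is
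$\Td$-henselian.
\end{lemma}
\begin{proof}
Let $(\varphi,A,a,\gamma)$ be in $\Td$-hensel configuration. For $p\in K$, consider
the closed ball
\[
D_p\ =\ \{q\in K: vA+v(q-p)\geq v\varphi(p)\},
\]
which is $\{p\}$ if $\varphi(p)=0$. We have $D_a\subseteq B(a,\gamma)$. If
$q\in D_p\subseteq B(a,\gamma)$, then \eqref{eq:approx} gives
$\varphi(q)\preceq\varphi(p)$, so $D_q\subseteq D_p$. By spherical completeness and
Zorn's lemma, $\{D_p:p\in D_a\}$ has a minimal member $D_b$. Suppose that
$\varphi(b)\neq0$, and take $g$ with $vA+vg=v\varphi(b)$. The operator
$y\mapsto A(gy)/\varphi(b)$ has valuation $0$, so linear surjectivity gives a
nonzero $u\in\cO_K$ with $\varphi(b)+A(gu)\prec\varphi(b)$. Then $q=b+gu$ lies in
$D_b$, and $\varphi(q)\prec\varphi(b)$ by \eqref{eq:approx}. Hence
$D_q\subsetneq D_b$, a contradiction. So $\varphi(b)=0$, and $b\in D_a$ is as
required.
\end{proof}

\subsection{Extending embeddings}
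In this subsection, $M$ and $N$ are $\Td$-henselian fields with a common
substructure $K$, which may be trivially valued. As in \cite[Section~3.4]{KP}, the
bound on $v(b-a)$ in the definition of $\Td$-henselianity lets us find a zero in
many balls at once.

\begin{proposition}\label{prop:match}
Let $M$ and $N$ be placed in $\UU$ over $K$. Let $\emptyset\neq S\subseteq\Gamma_K$,
$a\in M$, and $a_*\in N$ be such that $B(a,S)$ misses $K$ and
$a_*^{(i)}\in B(a^{(i)},S)$ for all $i$. Let $n\geq1$ be the order of $J_\omega a$
over $(K,S)$. Then there is $b\in M\cap B(a,S)$ such that
$L=K\langle J_nb\rangle$ is closed under $\der$ and has an embedding
$\theta\colon L\to N$ over $K$ with $\theta h\sim h$ for all $h\in L$.
\end{proposition}
\begin{proof}
If $n=\omega$, put $b=a$ and $b_*=a_*$. Suppose that $n$ is finite. Take a
$K$-definable $f$ and a point $(z,f(z))\in B(J_{n+1}a,S)$. Apply
Proposition~\ref{prop:box} to $f$ and the free box $B(J_na,S)$ to get
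$d=(d_0,\dots,d_{n-1})\in M^n$ and $\gamma\in S$. Put
\[
\varphi(y)\ =\ y^{(n)}-f(J_ny),\qquad A\ =\ \der^n-\sum_{i<n}d_i\der^i,
\]
so $vA=\min(0,vd)$. Proposition~\ref{prop:box}(ii) and \eqref{eq:jets} give
\eqref{eq:approx} in $M$. Moreover,
\[
\varphi(a)\ =\ \big(a^{(n)}-f(z)\big)+\big(f(z)-f(J_na)\big).
\]
For every $\delta\in S$, the first summand has valuation greater than $\delta$, and
the second has valuation at least $vA+v(z-J_na)>vA+\delta$, again by
Proposition~\ref{prop:box}(ii). Thus $v\varphi(a)>vA+\delta$ for every $\delta\in S$.
So $(\varphi,A,a,\gamma)$ is in $\Td$-hensel configuration, and the resulting zero
$b\in M$ of $\varphi$ lies in $B(a,S)$. Since $B(J_{n+1}a_*,S)=B(J_{n+1}a,S)$, the
same argument in $N$ gives $b_*\in N\cap B(a_*,S)$ with $b_*^{(n)}=f(J_nb_*)$.

In either case, \eqref{eq:jets} shows that $J_mb$ and $J_mb_*$ lie in the free box
$B(J_ma,S)$ for all finite $m\leq n$. Corollary~\ref{cor:iso} gives an
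$\LO(K)$-embedding $\theta\colon L\to N$ that sends $J_nb$ to $J_nb_*$ and satisfies
$\theta h\sim h$. For each $i<n$ we have $b^{(i+1)}\in L$ and
$\theta(b^{(i+1)})=b_*^{(i+1)}$. By \eqref{eq:chain}, $L$ is closed under $\der$ and
$\theta$ commutes with $\der$.
\end{proof}

\begin{corollary}\label{cor:residue}
Suppose that $\kk_K\neq\kk_M$, and let $\rho\colon\kk_M\to\kk_N$ be an
$\Ld(\kk_K)$-embedding. Then some substructure $L\supsetneq K$ of $M$ with
$\Gamma_L=\Gamma_K$ has an embedding into $N$ over $K$ that induces $\rho$ on
$\kk_L$.
\end{corollary}
\begin{proof}
Place $N$ in $\UU$. Among the $\LO(K)$-embeddings into $\UU$ of $\LO$-substructures
$E\supseteq K$ of $M$ that induce $\rho$ on $\kk_E$, take a maximal one. Then
$\kk_E=\kk_M$. Otherwise, take $x\in\cO_M$ with $\bar x\notin\kk_E$ and send it to a
lift of $\rho(\bar x)$; by Lemma~\ref{lem:cuts}(ii) and Fact~\ref{fact:simple}(ii),
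this gives a larger such embedding. Place $M$ in $\UU$ by extending the maximal
embedding, so that $\rho$ becomes an inclusion.

Take $a\in\cO_M$ and $a_*\in\cO_N$ with $\bar a=\bar a_*\notin\kk_K$. As $\rho$
commutes with $\der$, Proposition~\ref{prop:match} applies with $S=\{0\}$, and it
gives $b\notin K$, $L$, and $\theta$. Since $\theta h\sim h$, the map $\theta$
induces $\rho$. For $i<n$, the residue of $b^{(i)}$ lies outside the residue field of
$K\langle J_ib\rangle$, because $B(J_{i+1}b,0)$ is free. So $\Gamma_L=\Gamma_K$ by
Fact~\ref{fact:simple}(ii).
\end{proof}

\begin{corollary}\label{cor:immediate}
Suppose that $M$ is a proper immediate extension of $K$ and that every nest in $K$
has a limit in $N$. Then some substructure $L\supsetneq K$ of $M$ embeds into $N$
over $K$.
\end{corollary}
\begin{proof}
Place $M$ and $N$ in $\UU$ over $K$, and take $a\in M\setminus K$. Since $M$ is
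immediate over $K$, the set $S=\{v(a-e):e\in K\}$ lies in $\Gamma_K$ and has no
largest element. For $\gamma\in S$, choose $a_\gamma\in K$ with
$v(a-a_\gamma)>\gamma$. These elements form a nest; let $a_*\in N$ be a limit of it.
By monotonicity of $M$ and of $N$, both $a^{(i)}$ and $a_*^{(i)}$ lie in
$B(a_\gamma^{(i)},\gamma)$ for all $i$ and all $\gamma\in S$. The box $B(a,S)$ misses
$K$ by the definition of $S$, so Proposition~\ref{prop:match} applies.
\end{proof}

%---------------------------------------------------------------------%
\section{Monotone extensions}\label{sec:extensions}
%---------------------------------------------------------------------%
In this section, $K$ is a monotone field placed in $\UU$. One criterion shows that
all our extensions are monotone. The transfer from $K$ to $\UU$ in its proof is
adapted from the proof of \cite[Proposition~7.1]{KP}.

\begin{lemma}\label{lem:test}
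Suppose that $\Gamma_K\neq\{0\}$, and let $L\subseteq\UU$ be a $\Td$-extension
of $K$. Let $x\in L^n$ and $\emptyset\neq S\subseteq\Gamma_K$ be such that $B(x,S)$
is free over $K$. Suppose that for each $\gamma\in S$ there is $c\in K^n$ with
$v(x-c)\geq\gamma$ and $v(x'-c')\geq\gamma$. Then $h'\preceq h$ for all
$h\in K\langle x\rangle$.
\end{lemma}
\begin{proof}
Write $h=f(x)$ with $f$ definable over $K$. Take $\gamma$ as in
Proposition~\ref{prop:box}, a corresponding $c$, and $V$ as in \eqref{eq:chain}. Put
\[
Y=\{y\in V: v(y-c)\geq\gamma,\ v\nabla f(y)+\gamma\geq vf(y)\},\qquad
g(y)=f^{[\der]}(y)+\nabla f(y)\cdot c'.
\]
Then $x\in Y$ by Proposition~\ref{prop:box}(iii). Both for $y=x$ and for
$y\in Y\cap K^n$ we have $v(y'-c')\geq\gamma$, and hence
\[
f(y)'-g(y)\ =\ \nabla f(y)\cdot(y'-c')\ \preceq\ f(y).
\]
As $K$ is monotone, it follows that $g(y)\preceq f(y)$ for all $y\in Y\cap K^n$.
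This is an $\LO(K)$-sentence, and $K$ is an elementary $\LO$-substructure of $\UU$ by
Fact~\ref{fact:DL}. So $g(x)\preceq f(x)$, and therefore $f(x)'\preceq f(x)$.
\end{proof}

When the derivation of $\kk_K$ is nontrivial, the next result is due to Kaplan
\cite[Corollary~6.4]{Ka22}, in view of \cite[Corollary~6.3.6]{ADH17}.

\begin{proposition}\label{prop:spherical}
The field $K$ has a spherically complete immediate monotone extension.
\end{proposition}
\begin{proof}
Immediate extensions of a valued field have bounded cardinality (Krull; see
\cite[Section~2.2]{ADH17}). By Zorn's lemma, it is enough to find a proper immediate
monotone extension when some nest $(a_\gamma)_{\gamma\in S}$ has no limit in $K$.
Note that then $\Gamma_K\neq\{0\}$.

By monotonicity, each $(a_\gamma^{(i)})_{\gamma\in S}$ is a nest, so it has a limit
$x_i\in\UU$. Its limits are exactly the points of $B(x_i,S)$. Let $n$ be the order of
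$(x_i)$ over $(K,S)$, so $n\geq1$. If $n$ is finite, choose the limits
$x_0,\dots,x_n$ anew so that $x_n\in K\langle x_0,\dots,x_{n-1}\rangle$. Put
$L=K\langle x_i:i<n\rangle\neq K$, and use Fact~\ref{fact:extend} to extend $\der$ to
$L$ with $x_i'=x_{i+1}$ for $i<n$.

Each $h\in L$ is $f(x)$ for some $K$-definable $f$ and some
$x=(x_0,\dots,x_{m-1})$ with $m\leq n$ finite. For $\gamma\in S$, the tuple
$c=J_ma_\gamma$ satisfies $v(x-c)>\gamma$ and $v(x'-c')>\gamma$. Thus $h'\preceq h$
by Lemma~\ref{lem:test}, and $h\sim f(c)\in K$ for a suitable $\gamma$ by
Proposition~\ref{prop:box}(i). So $L$ is monotone and immediate over $K$.
\end{proof}

\begin{lemma}\label{lem:resext}
Suppose that $\Gamma_K\neq\{0\}$, and let $X$ be a family in $\cO$ whose family of
residues $\bar X$ is independent over $\kk_K$. Then $X$ is independent over $K$, the
residue field of $K\langle X\rangle$ is $\kk_K\langle\bar X\rangle$, and each
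$T$-derivation on $K\langle X\rangle$ that extends $\der$ and maps $X$ into $\cO$ is
monotone.
\end{lemma}
\begin{proof}
The first two claims follow from Fact~\ref{fact:simple}(ii) by induction. Let $x$ be
a finite subfamily of $X$. Every point of $B(x,0)$ has residue $\bar x$, so this box
is free over $K$ by the first claim. Apply Lemma~\ref{lem:test} with $S=\{0\}$ and
$c=0$.
\end{proof}

%---------------------------------------------------------------------%
\section{The model completion}\label{sec:mc}
%---------------------------------------------------------------------%
\begin{proposition}\label{prop:exist}
Every monotone field $K$ extends to a model of $\Ts$.
\end{proposition}
\begin{proof}
Place $K$ in $\UU$. Suppose first that $K$ is trivially valued. Take
$t\in\UU\setminus\cO$, and give $E=\PP\langle t\rangle$ the zero derivation. Then $E$
is monotone and nontrivially valued, and $\kk_E=\kk_\PP$ by
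Fact~\ref{fact:simple}(i). A basis $X$ of $K$ over $\PP$ therefore has residues that
are independent over $\kk_E$. By Lemma~\ref{lem:resext} over $E$ and
Fact~\ref{fact:extend}, $E\langle X\rangle$ has a monotone $T$-derivation that agrees
with the given one on $X$, and hence on $K$. So we may assume that
$\Gamma_K\neq\{0\}$.

By Fact~\ref{fact:generic}, $\kk_K$ has a $\Td$-extension $\kk$ with generic
derivation. Embed the $\cL$-reduct of $\kk$ in $\kk_\UU$ over $\kk_K$, and lift a
basis of $\kk$ over $\kk_K$ to a family $X$ in $\cO$. By Lemma~\ref{lem:resext},
$K\langle X\rangle$ has residue field $\kk$. Extend $\der$ by sending each $x\in X$
to a lift in $K\langle X\rangle$ of $(\bar x)'$. This makes $K\langle X\rangle$
monotone, and the derivation induced on $\kk$ is the given one by the uniqueness in
Fact~\ref{fact:extend}.

Proposition~\ref{prop:spherical} gives a spherically complete immediate monotone
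extension $M$ of $K\langle X\rangle$, which is $\Td$-henselian by
Lemma~\ref{lem:newton}. Given $t\in M^\times$, genericity gives $u\in\cO_M^\times$
with $\bar u^\dagger=-\res(t^\dagger)$. Then $(tu)^\dagger\prec1$, so
Lemma~\ref{lem:log} gives a constant of value $vt$. Thus $M\models\Ts$.
\end{proof}

\begin{theorem}\label{thm:main}
The theory $\Ts$ eliminates quantifiers, is complete, and is the model completion
of $\Tm$.
\end{theorem}
\begin{proof}
Let $M,N\models\Ts$, where $N$ is $|M|^+$-saturated. For quantifier elimination, it
suffices to extend to $M$ any embedding into $N$ of a substructure $K$ of $M$. By
Zorn's lemma, we may assume that the embedding is maximal, and we regard it as an
inclusion.

Suppose that $\gamma\in\Gamma_M\setminus\Gamma_K$. Since $\Gamma_N$ is nontrivial and
divisible, saturation gives $\gamma_*\in\Gamma_N\setminus\Gamma_K$ in the same cut.
Take positive constants $t\in M$ and $t_*\in N$ with these values. By
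Lemma~\ref{lem:cuts}(i) and \eqref{eq:chain}, $t\mapsto t_*$ extends the embedding to
$K\langle t\rangle$, against maximality. Hence $\Gamma_K=\Gamma_M$.

By Fact~\ref{fact:generic} and saturation, there is an $\Ld(\kk_K)$-embedding
$\kk_M\to\kk_N$. Hence $\kk_K=\kk_M$ by Corollary~\ref{cor:residue}. Now $M$ is
immediate over $K$, and every nest in $K$ has a limit in $N$ by saturation. Hence
$K=M$ by Corollary~\ref{cor:immediate}.

Quantifier elimination and Proposition~\ref{prop:exist} show that $\Ts$ is the model
completion of $\Tm$. It is complete because $\PP$, with trivial valuation and zero
derivation, is a monotone field that embeds in all its models.
\end{proof}

Distality follows by passing to jets, as in \cite[Theorem~4.15]{FK21},
\cite[Section~7]{ACGZ22}, and~\cite{KP}. Recall from \cite[Section~2]{Si13} that an
NIP theory is \textbf{distal} if the following holds: whenever $I_1+(a)+I_2$ is an
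indiscernible sequence, with $I_1$ and $I_2$ infinite and without endpoints, and
$I_1+I_2$ is indiscernible over a tuple $b$, the whole sequence is indiscernible
over $b$.

\begin{corollary}
The theory $\Ts$ has NIP and is distal.
\end{corollary}
\begin{proof}
Let $a,a_*$ be tuples in models of $\Ts$ such that $J_\omega a$ and $J_\omega a_*$
have the same $\LO$-type. Apply \eqref{eq:chain} to a basis chosen among the entries
of $J_\omega a$. It shows that $\PP\langle J_\omega a\rangle$ is closed under $\der$
and that the $\LO$-isomorphism
$\PP\langle J_\omega a\rangle\to\PP\langle J_\omega a_*\rangle$ commutes with $\der$.
By Theorem~\ref{thm:main}, $a$ and $a_*$ have the same type. It follows by
compactness that each formula is equivalent to $\psi(J_nx)$ for some $n$ and some
$\LO$-formula $\psi$. It also follows that a sequence $(a_i)$ is indiscernible over
$b$ if and only if $(J_\omega a_i)$ is $\LO$-indiscernible over $J_\omega b$. So NIP
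and distality both pass from $\TO$ to $\Ts$. Finally, $\TO$ is weakly o-minimal,
hence dp-minimal~\cite{DGL11}, and ordered dp-minimal theories have NIP and are
distal \cite[Corollary~2.30]{Si13}.
\end{proof}

This completes the proof of the theorem stated in the introduction.

%---------------------------------------------------------------------%
\section{Uniqueness and the AKE theorem}\label{sec:AKE}
%---------------------------------------------------------------------%
We close by deducing \cite[Theorems~4.2 and~6.3]{KP} from the same lemmas.

\begin{theorem}
Let $K$ be a monotone field with $\kk_K$ linearly surjective. Any two spherically
complete immediate monotone extensions $M,N$ of $K$ are isomorphic over $K$.
\end{theorem}
\begin{proof}
We may assume that $\Gamma_K\neq\{0\}$, so $M$ and $N$ are $\Td$-henselian by
Lemma~\ref{lem:newton}. By Corollary~\ref{cor:immediate} and Zorn's lemma, $M$ embeds
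in $N$ over $K$. The image is spherically complete, so it has no proper immediate
extension and equals $N$.
\end{proof}

Let $M$ be $\Td$-henselian. An \textbf{angular component} is a homomorphism
$\ac\colon M^\times\to\kk_M^\times$ that extends the residue map on units and
commutes with the power functions on positive elements. We consider three-sorted
structures $\cM=(M,\kk_M,\Gamma_M;v,\ac,c)$, where $c\colon\Gamma_M\to\kk_M$ is
$\Lambda$-linear and
\[
\res(a^\dagger)\ =\ \ac(a)^\dagger+c(va)\qquad(a\in M^\times).
\]
Each $M$ has such an expansion: take a $\Lambda$-linear section $s$ of $v$ with
positive values, and put $\ac(a)=\res(a/s(va))$ and
$c(\gamma)=\res(s(\gamma)^\dagger)$. A \textbf{good map} from $\cM$ to another such
structure $\cN$ consists of an embedding $\iota\colon K\to N$ of a substructure $K$
of $M$ and a partial elementary map $(\rho,\sigma)$ from $(\kk_M,\Gamma_M;c)$ to
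$(\kk_N,\Gamma_N;c)$, such that $\ac(\iota a)=\rho(\ac a)$ and
$v(\iota a)=\sigma(va)$ for all $a\in K^\times$.

\begin{theorem}\label{thm:AKE}
Every good map is a partial elementary map from $\cM$ to $\cN$.
\end{theorem}
\begin{proof}
We show that if $\cN$ is $|M|^+$-saturated, then a good map extends to one defined
on all of $\cM$. This suffices: inverses of good maps are good, so alternating
applications give an isomorphism between the unions of two elementary chains.

Extend $(\rho,\sigma)$ to all of $(\kk_M,\Gamma_M)$, and then take $K$ maximal. An
extension $L$ given by Corollary~\ref{cor:residue} preserves goodness, since each
element of $L$ is a unit times an element of $K$. Hence $\kk_K=\kk_M$.

Suppose that $\gamma\in\Gamma_M\setminus\Gamma_K$. Take $w\in\cO_K$ with
$\bar w=c(\gamma)$, and take $t\in M$ and $t_*\in N$ with $vt=\gamma$,
$vt_*=\sigma\gamma$, and $\ac t=\ac t_*=1$. Both are positive, and by
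Lemma~\ref{lem:log} we can arrange that $t^\dagger=w$ and $t_*^\dagger=\iota w$. By
Lemma~\ref{lem:cuts}(i) and \eqref{eq:chain}, $t\mapsto t_*$ extends $\iota$ to
$K\langle t\rangle$. Goodness is preserved, since each $h\in K\langle t\rangle$
satisfies $h\sim et^\lambda$ for some $e\in K$ and $\lambda\in\Lambda$. Hence
$\Gamma_K=\Gamma_M$. Now every extension of $\iota$ is good, so $K=M$ by
Corollary~\ref{cor:immediate}.
\end{proof}

\begin{corollary}
If $T=T_{\an}$, then each $\Td$-henselian monotone field $M$ is elementarily
equivalent to $\kk_M(\!(t^{\Gamma_M})\!)_{\an,c}$ for some $c$.
\end{corollary}
\begin{proof}
Expand $M$ to $\cM$ as above. The Hahn field built from the resulting $c$ is
$\Td$-henselian by Lemma~\ref{lem:newton}, and the leading coefficient is an angular
component on it that is compatible with $c$. Apply Theorem~\ref{thm:AKE} with
$K=\PP$ and $(\rho,\sigma)$ the identity.
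\end{proof}

\begin{thebibliography}{99}

\bibitem{ACGZ22} M. Aschenbrenner, A. Chernikov, A. Gehret, and M. Ziegler,
\emph{Distality in valued fields and related structures},
Trans. Amer. Math. Soc. \textbf{375} (2022).

\bibitem{ADH17} M. Aschenbrenner, L. van den Dries, and J. van der Hoeven,
\emph{Asymptotic differential algebra and model theory of transseries},
Ann. of Math. Stud. 195, Princeton University Press, 2017.

\bibitem{BH23} D. Bradley-Williams and I. Halupczok,
\emph{Spherically complete models of Hensel minimal valued fields},
Math. Log. Q. \textbf{69} (2023).

\bibitem{CHRK22} R. Cluckers, I. Halupczok, and S. Rideau-Kikuchi,
\emph{Hensel minimality I}, Forum Math. Pi \textbf{10} (2022).

\bibitem{DGL11} A. Dolich, J. Goodrick, and D. Lippel,
\emph{Dp-minimality: basic facts and examples},
Notre Dame J. Form. Log. \textbf{52} (2011).

\bibitem{vdD97} L. van den Dries,
\emph{$T$-convexity and tame extensions II}, J. Symb. Log. \textbf{62} (1997).

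\bibitem{DL95} L. van den Dries and A. H. Lewenberg,
\emph{$T$-convexity and tame extensions}, J. Symb. Log. \textbf{60} (1995).

\bibitem{DS00} L. van den Dries and P. Speissegger,
\emph{The field of reals with multisummable series and the exponential function},
Proc. London Math. Soc. \textbf{81} (2000).

\bibitem{FK21} A. Fornasiero and E. Kaplan,
\emph{Generic derivations on o-minimal structures}, J. Math. Log. \textbf{21} (2021).

\bibitem{Ga20} E. Garc\'ia Ram\'irez,
\emph{Definable functions and stratifications in power-bounded $T$-convex fields},
Notre Dame J. Form. Log. \textbf{61} (2020).

\bibitem{Ha18} T. Hakobyan,
\emph{An Ax--Kochen--Ershov theorem for monotone differential-Henselian fields},
J. Symb. Log. \textbf{83} (2018).

\bibitem{HY18} I. Halupczok and Y. Yin,
\emph{Lipschitz stratifications in power-bounded o-minimal fields},
J. Eur. Math. Soc. \textbf{20} (2018).

\bibitem{Ka21} E. Kaplan, \emph{Derivations on o-minimal fields},
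Ph.D. thesis, University of Illinois at Urbana-Champaign, 2021.

\bibitem{Ka22} E. Kaplan,
\emph{$T$-convex $T$-differential fields and their immediate extensions},
Pacific J. Math. \textbf{320} (2022).

\bibitem{KP} E. Kaplan and N. Pynn-Coates,
\emph{Monotone $T$-convex $T$-differential fields}, arXiv:2309.13951.

\bibitem{Ku11} F.-V. Kuhlmann,
\emph{Maps on ultrametric spaces, Hensel's Lemma, and differential equations over
valued fields}, Comm. Algebra \textbf{39} (2011).

\bibitem{Mi96} C. Miller,
\emph{A growth dichotomy for o-minimal expansions of ordered fields},
in Logic: from foundations to applications, Oxford University Press, 1996.

\bibitem{PC90} S. Prie\ss-Crampe,
\emph{Der Banachsche Fixpunktsatz f\"ur ultrametrische R\"aume},
Results Math. \textbf{18} (1990).

\bibitem{Ri17} S. Rideau,
\emph{Some properties of analytic difference valued fields},
J. Inst. Math. Jussieu \textbf{16} (2017).

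\bibitem{Sc00} T. Scanlon,
\emph{A model complete theory of valued $D$-fields}, J. Symb. Log. \textbf{65} (2000).

\bibitem{Si13} P. Simon,
\emph{Distal and non-distal NIP theories}, Ann. Pure Appl. Logic \textbf{164} (2013).

\bibitem{Ty03} J. M. Tyne, \emph{$T$-levels and $T$-convexity},
Ph.D. thesis, University of Illinois at Urbana-Champaign, 2003.

\bibitem{Yi17} Y. Yin,
\emph{Generalized Euler characteristic in power-bounded $T$-convex valued fields},
Compos. Math. \textbf{153} (2017).

\end{thebibliography}
\end{document}
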